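\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Partial positivity and $1$-concave manifolds]{Partial positivity,
K\"ahler metrics outside a ball, and the Henkin--Marinescu conjecture for
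$1$-concave manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a holomorphic line bundle on a compact complex manifold of
dimension $n\geq2$ has a metric whose curvature has at least $n-q$ positive
eigenvalues everywhere if and only if it becomes positive after the removal of
$q$ holomorphically embedded balls. The proof rests on a construction of
potentials whose negative curvature is confined to disjoint thin tubes.

As an application, we disprove the conjecture of Henkin and Marinescu that
Moishezon $1$-concave manifolds are characterized by positivity, as in the
Grauert--Riemenschneider criterion. In every dimension $n\geq2$ there is a
strictly pseudoconcave domain, bounded by the standard sphere, which carries a
positive line bundle and has no nonconstant meromorphic function. For $n=3$ its
fundamental group can be any finitely presented group. We also describe all
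positive line bundles on strictly pseudoconcave domains of dimension $n\geq3$,
and we show that every compact complex surface is K\"ahler outside a ball.

\bigskip
\noindent{\sc Mathematics Subject Classification 2020}: 32F10, 32L05, 32J05, 32Q15.

\smallskip
\noindent{\sc Keywords}: $1$-concave manifold, $q$-positive line bundle,
Moishezon manifold, Grauert--Riemenschneider criterion
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Kodaira's theorem, a compact complex manifold with a positive line bundle is
projective. The bimeromorphic counterpart, proposed by Grauert and
Riemenschneider \cite{GR70} and established by Siu \cite{Siu84} and Demailly
\cite{Dem85}, characterizes Moishezon manifolds by the existence of an almost
positive sheaf.

A $1$-concave manifold $M$ resembles a compact one in many respects. Its
\emph{algebraic dimension} $a(M)$, the transcendence degree of its field of
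meromorphic functions, is at most $n=\dim M$ \cite{And63}, and $M$ is called
\emph{Moishezon} if $a(M)=n$. The search for an embedding criterion on such
manifolds goes back to \cite{Gri66,AT70,AS70}. For $n=2$ positivity is not
enough, because some $1$-concave surfaces with a positive line bundle cannot be
compactified \cite{AS70}. For $n\geq3$ a compactification always exists
\cite{Ros65}. Marinescu \cite[p.~29]{M96} and Henkin conjectured that Moishezon
$1$-concave manifolds admit a characterization by positive sheaves like that of
Grauert and Riemenschneider; see \cite[\S1]{HLM22} and the introduction of
\cite{M16}. The basic case of the conjecture is the following statement.
\begin{equation}\label{conj}
\text{\emph{A $1$-concave manifold of dimension $n\geq3$ with a positive line
bundle is Moishezon.}}
\end{equation}

This has been proved under several additional hypotheses: a compact divisor with
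positive normal bundle \cite{Gri66}, hyperconcavity \cite[\S3.4]{MM07}, a
compatible $\R$-action \cite{HLM22}, or a curvature integral that outweighs a
boundary term. The last approach uses holomorphic Morse inequalities. It was
developed by Marinescu \cite{M96,M16} and Berman \cite{Ber05}, and recently by
Liu, Marinescu and Wang \cite{LMW25} and by Hsiao, Marinescu and Zhu \cite{HMZ26}.

In this paper we show that \eqref{conj} is false in every dimension, and we
determine what positivity on a strictly pseudoconcave domain does mean. Both
results come from a geometric description of partial positivity on compact
manifolds, which we state first.

\subsection{Partial positivity and positivity outside balls}

Let $X$ be a complex manifold of dimension $n$. A real $(1,1)$-form is
\emph{$q$-positive} at a point if it has at least $n-q$ positive eigenvalues
there. Thus $0$-positive means positive, as in \cite{DPS96}. For a smooth real
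$(1,1)$-form $\alpha$ and a compact set $K\subset X$, we say that
\emph{$[\alpha]$ is $q$-positive on $K$} if there is $u\in\cC^\infty(X,\R)$ such
that $\alpha+\ddb u$ is $q$-positive at every point of $K$. A holomorphic line
bundle is $q$-positive on $K$ if it has a smooth metric whose curvature is
$q$-positive on $K$.

A \emph{ball} in $X$ is the image of the open unit ball $\BB\subset\C^n$ under a
holomorphic embedding of a neighborhood of $\ov\BB$.

\begin{thm}\label{thm:main}
Let $X$ be a connected compact complex manifold of dimension $n\geq2$, let
$\alpha$ be a smooth real $(1,1)$-form on $X$, and let $1\leq q\leq n$. The
following are equivalent.
\begin{itemize}
\item[(i)] $[\alpha]$ is $q$-positive on $X$.
\item[(ii)] There are balls $B_1,\dots,B_q\subset X$ such that $[\alpha]$ is
positive on $X\setminus(B_1\cup\dots\cup B_q)$.
\item[(iii)] There are Stein open sets $\Omega_1,\dots,\Omega_q\subset X$ such
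that $[\alpha]$ is positive on $X\setminus(\Omega_1\cup\dots\cup\Omega_q)$.
\end{itemize}
The balls in {\rm(ii)} can be chosen with arbitrarily small volume.
\end{thm}

The balls may overlap. For a line bundle, the theorem says that the least $q$ for
which it is $q$-positive equals the least number of balls that must be removed to
make it positive.

The implication (iii)$\Rightarrow$(i) is elementary, and arguments of its kind are
familiar in Andreotti--Grauert theory; compare \cite{DPS96,Mat13}. The new part
is (i)$\Rightarrow$(ii). Consider the weight $|z|^2-|w|^2$ on $\C^{n-1}\times\C$,
and add a small function of $w$ whose Laplacian is large except on some tiny
discs. All negative curvature then lies in disjoint parallel tubes. On a manifold
the positive directions are not integrable, so the tubes have to be cut off, and
they must still be kept apart. We use tubes of length of order $t^2$ and width of
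order $t^3$, with $t\to0$. They are long enough for the cut-off to cost only
$O(t)$ in curvature, and short enough for the non-integrability, of order $t^4$,
to be negligible.

The use of fast oscillation in selected directions is in the spirit of Nash
\cite{Nas54}, and the family of obstacles recalls the labyrinths of Globevnik
\cite{Glo15}. That plurisubharmonic functions can behave badly across a hole is
known from \cite{FS87}. The idea of joining several balls into one is due to
Forn\ae ss and Stout \cite{FSt77,FSt82}.

\subsection{Positive line bundles on strictly pseudoconcave domains}

A \emph{strictly pseudoconcave domain} is a relatively compact smooth domain $M$
whose boundary $bM$ has negative definite Levi form. Such a domain is a
$1$-concave manifold. The simplest example is $M=X\setminus\ov B$, where $B$ is a
ball in a compact manifold $X$. Its boundary is the standard CR sphere.

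\begin{thm}\label{thm:descr}
{\rm(a)} Let $M$ be a strictly pseudoconcave domain of dimension $n\geq3$, and let
$L$ be a positive line bundle on a neighborhood of $\ov M$. Then a smaller
neighborhood of $\ov M$ is an open subset of a compact complex manifold $X$ to
which $L$ extends as a $1$-positive line bundle.

{\rm(b)} Conversely, let $L$ be a $1$-positive line bundle on a connected compact
complex manifold $X$ of dimension $n\geq2$. Then there is a ball $B$ such that $L$
is positive on the closure of the strictly pseudoconcave domain
$M=X\setminus\ov B$.
\end{thm}

So positivity on $\ov M$ corresponds exactly to $1$-positivity on a
compactification. On a compact manifold, $1$-positivity kills the cohomology of
high powers in degrees at least two, but it gives no control of $H^1$.

\begin{cor}\label{cor:RR}
Let $B$ be a ball in a connected compact complex manifold $X$ of dimension
$n\geq3$, and put $M=X\setminus\ov B$. Let $(L,h)$ be a Hermitian line bundle on
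$X$ with positive curvature on $\ov M$, and let $\phi$ be the weight of $h$ in a
trivialization near $\ov B$. Then $H^j(M,L^k)=0$ for $2\leq j\leq n-2$ and large
$k$, and
\begin{equation}\label{eq:RR}
\begin{split}
&\lim_{k\to\infty}\frac{n!}{k^n}\big(\dim H^0(M,L^k)-\dim H^1(M,L^k)\big)
=\int_Xc_1(L)^n\\
&\qquad=\int_Mc_1(L,h)^n+\int_{bM}c_1(L,h)^{n-1}\wedge
\frac{\sqrt{-1}}{2\pi}\partial\phi .
\end{split}
\end{equation}
\end{cor}

The last line is the lower bound for the growth of $H^0(M,L^k)$ obtained in
\cite[Theorem 1.8(I)]{LMW25}. In the present setting, the defect in that bound is
therefore exactly the growth of $H^1$.

\subsection{Counterexamples to the conjecture}

\begin{thm}\label{thm:counter}
Let $n\geq2$. In each of the following cases there are a compact complex manifold
$X$ of dimension $n$, a ball $B\subset X$ and a line bundle $L$ which is positive
on the closure of $M=X\setminus\ov B$, with the stated properties.
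\begin{itemize}
\item[(a)] $X$ is a Hopf manifold, $L=K_X^{-1}$, and $a(M)$ is any prescribed
integer in $\{0,\dots,n-1\}$.
\item[(b)] $X$ is a torus, $a(M)=0$, and $H^0(M,L^k)=0$ for all $k\neq0$.
Moreover, $M$ can be an arbitrarily small deformation of a domain in an abelian
variety.
\item[(c)] $n=3$, $L=K_X$, and $a(M)=0$.
\end{itemize}
In particular, \eqref{conj} is false for every $n\geq3$.
\end{thm}

A positive line bundle does not restrict the fundamental group either. Combining
an equivariant form of our construction with the hyperbolic orbifolds of Panov and
Petrunin \cite{PP12}, we obtain the following.

\begin{thm}\label{thm:pi1}
Every finitely presented group is the fundamental group of a strictly
pseudoconcave domain $M$ of dimension three such that $bM$ is the standard CR
sphere, $\ov M$ carries a positive line bundle, and every meromorphic function on
$M$ is constant.
\end{thm}

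\begin{rem}
(i) For $n\geq3$, the quantity \eqref{eq:RR} is zero in case (a) of
Theorem~\ref{thm:counter} and negative in case (b). Hence the strict inequality in
the Moishezon criterion \cite[Corollary 1.9]{LMW25} cannot be relaxed to a
non-strict one.

(ii) Case (b) shows that the Moishezon property of a strictly pseudoconcave domain
is not stable under small deformations, even when the positive line bundle deforms
with it. Compare \cite{M16} and \cite[Theorem 1.11]{LMW25}, where stability is
proved under further hypotheses.

(iii) In case (a), $\ov M$ is K\"ahler and $b_1(M)=1$. So odd first Betti numbers
occur on strictly pseudoconcave K\"ahler domains of every dimension.
\end{rem}

\subsection{K\"ahler metrics on compact complex surfaces}

Miyaoka \cite{Miy74} proved that a compact complex manifold is K\"ahler as soon as
the complement of a point is. If the point is replaced by a ball, no obstruction
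remains in dimension two.

\begin{thm}\label{thm:surf}
Every connected compact complex surface $X$ contains a ball $B$, of arbitrarily
small volume, such that a neighborhood of $X\setminus B$ carries a K\"ahler metric.
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:prel} fixes notation and recalls how pseudoconcave ends are
filled. Section~\ref{sec:pot} contains the construction of the potentials. In
Section~\ref{sec:balls} we prove Theorems~\ref{thm:main} and~\ref{thm:descr} and
Corollary~\ref{cor:RR}. Section~\ref{sec:ex} is devoted to the counterexamples,
and Section~\ref{sec:surf} to surfaces.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and standard facts}\label{ss:facts}

We identify a real $(1,1)$-form $\theta$ with the Hermitian form
$(v,v')\mapsto-\sqrt{-1}\,\theta(v,\ov{v'})$ on $T^{1,0}X$. If $N$ is a Hermitian
subbundle, $\tr_N\theta$ is the trace of $\theta|_N$. A metric $h$ on a line
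bundle has local weights $\phi$ given by $|e|_h^2=e^{-\phi}$, and its
\emph{curvature} is $\ddb\phi=2\pi c_1(L,h)$. Stein open sets need not be
connected. For a holomorphic map $\pi$ to a complex space, $d\pi$ takes values in
the Zariski tangent spaces.

Let $B$ be a ball in a compact manifold $X$ of dimension $n\geq2$, and let
$M=X\setminus\ov B$. Meromorphic functions on $M$ extend to $X$ by Levi's theorem.
Cohomology with supports in $\ov B$ of a locally free sheaf $E$ vanishes in degrees
less than $n$. Hence
\begin{equation}\label{eq:hartogs}
a(M)=a(X),\quad \pi_1(M)\simeq\pi_1(X),\quad
H^j(M,E)\simeq H^j(X,E)\ \text{ for } j\leq n-2 .
\end{equation}

We use two further classical results. If $L$ is $q$-positive on a compact manifold
$X$, then $H^j(X,L^k)=0$ for $j>q$ and large $k$ \cite{AG62}. If a line bundle on
a complex manifold has a continuous metric with strictly plurisubharmonic local
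weights, then it has a smooth metric of positive curvature; this is Richberg's
theorem \cite{Ric68}, in the form given in \cite[\S2]{Dem92}.

\subsection{Filling a pseudoconcave end}

The next statement is classical \cite{Ros65,AS70}. We recall the argument for its
last assertion, which is needed only for Theorem~\ref{thm:descr}(a).

\begin{prop}\label{prop:rossi}
Let $M$ be a strictly pseudoconcave domain of dimension $n\geq3$, and let $L$ be a
line bundle near $\ov M$. Then a neighborhood of $\ov M$ is an open subset of a
compact normal complex space $Y$ such that $Y\setminus M$ lies in a Stein open set
$\Omega$. Moreover, $L$ extends to a reflexive coherent sheaf of rank one on $Y$.
\end{prop}

\begin{proof}
Near $bM$ write $M=\{\varrho>0\}$, with $\varrho$ strictly plurisubharmonic and
$d\varrho\neq0$. By Rossi's theorem, a thin shell $\{|\varrho|<3\delta\}$ is the
complement of a compact set in a normal Stein space $\Omega$. Put
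$Y=M\cup\Omega$. Let $\Omega'=\Omega\setminus\{\varrho\geq-\delta\}$ and
$C=\{-2\delta<\varrho<-\delta\}$. Then $\Omega'$ is Stein, and
$\Omega'\setminus C$ is a holomorphically convex compact subset of it.

Let $C_0$ be a component of $C$. Since $n\geq3$, the space $H^1(C_0,L)$ is finite
dimensional \cite{AG62}. Choose $f\in\cO(\Omega')$, nonconstant on $C_0$, which
takes on $C_0$ a value $c$ with $|c|>\max_{\Omega'\setminus C}|f|$. After moving
$c$ slightly, multiplication by $f-c$ is injective on $H^1(C_0,L)$. The space
$C_0\cap\{f=c\}$ is closed in $\Omega'$, hence Stein, and every section of $L$ on
it extends to $C_0$. Thus $L$ has a section $s$ on $C$ which is nonzero on each
component.

The associated primes of the ideal $sL^{-1}\subset\cO_C$ have dimension
$n-1\geq2$. By Siu's extension theorem for subsheaves \cite{Siu68}, this ideal
agrees outside a compact set with a coherent ideal $\mathscr I$ on $\Omega'$. We
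glue the dual of $\mathscr I$ to $L$.
\end{proof}

\section{Potentials adapted to a splitting of the tangent bundle}\label{sec:pot}

The following proposition is the main technical step. The finite group in it is
needed only for Theorem~\ref{thm:pi1}.

\begin{prop}\label{prop:pot}
Let $W$ be a Hermitian manifold of dimension $n$, and let $T^{1,0}W=H\oplus N$ be
a smooth orthogonal splitting into complex subbundles of ranks $p\geq0$ and
$q\geq1$. Let $K\subset W$ be compact, and let $G$ be a finite group of
holomorphic isometries preserving $H$, $N$ and $K$. For every $\varepsilon>0$
there are a $G$-invariant function $u\in\cC^\infty_c(W,\R)$ and a $G$-invariant
Stein open set $\Omega\Subset W$ such that $\theta=\ddb u$ satisfies
\begin{itemize}
\item[(a)] $|\theta(v,v')|\leq\varepsilon|v||v'|$ for all $v\in H$ and
$v'\in T^{1,0}W$;
\item[(b)] $\tr_N\theta\geq-\varepsilon$ on $W\setminus\Omega$;
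\item[(c)] $\tr_N\theta\geq1$ on $K\setminus\Omega$.
\end{itemize}
If $G$ is trivial, $\Omega$ can be taken to be a finite union of balls with
disjoint closures and total volume less than $\varepsilon$.
\end{prop}

\subsection{Rescaled charts}

Write points of $\C^p\times\C^q$ as $\zeta=(z,w)$, and put
$P(s)=\{|z|<s,\ |w|<s\}$. If $p=0$, the variable $z$ is absent.

Cover $K$ by finitely many charts, and compose them with complex affine maps and
with the elements of $G$. This gives a $G$-invariant family of holomorphic
embeddings $\Phi$ of a fixed ball $\{|\zeta|<r_0\}$ into $W$ with these
properties:
\begin{itemize}
\item the centers $\Phi(0)$ are exactly the points of $K$;
\item $d\Phi_0$ is unitary, and maps $\C^p\times0$ to $H$ and $0\times\C^q$ to
$N$;
\item the first and second derivatives of the maps $\Phi$ and $\Phi^{-1}$ are
uniformly bounded.
\end{itemize}
For small $t>0$ put $\delta_t(z,w)=(t^2z,t^3w)$. We call $\Psi=\Phi\circ\delta_t$
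a \emph{rescaled chart}.

\begin{lemma}\label{lem:charts}
Fix $R>0$. The following hold for small $t$, uniformly in the rescaled charts.

{\rm(i)} If $\Psi(P(R))$ meets $\Psi'(P(R))$, then $\Psi'^{-1}\circ\Psi$ is
defined on $P(R)$, and
\begin{equation}\label{eq:trans}
\Psi'^{-1}\circ\Psi(z,w)=(z_0+Uz,\ w_0+Vw)+O(t)\quad\text{in }\cC^1(P(R))
\end{equation}
for some point $(z_0,w_0)$ and some unitary matrices $U,V$.

{\rm(ii)} At each point of $\Psi(P(R))$, the map $t^3d\Psi^{-1}$ has norm $O(t)$
on $H$. On $N$ it differs by $O(t)$ from a unitary map onto $0\times\C^q$.
\end{lemma}

\begin{proof}
(i) The two centers are at distance $O(t^2)$, and $H$, $N$ and the metric are
smooth. So $\kappa=\Phi'^{-1}\circ\Phi$ satisfies
\[
\kappa(\zeta)=\kappa(0)+\big(\operatorname{diag}(U,V)+O(t^2)\big)\zeta
+O(|\zeta|^2),
\]
with $U,V$ unitary. Now $\Psi'^{-1}\circ\Psi=\delta_t^{-1}\circ\kappa\circ\delta_t$.
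On $P(2R)$ we have $\delta_t\zeta=O(t^2)$, so both error terms are $O(t^4)$. After
applying $\delta_t^{-1}$ they are $O(t)$. Cauchy's inequalities give the
$\cC^1$ estimate.

(ii) We have $t^3d\Psi^{-1}=\operatorname{diag}(t,1)\,d\Phi^{-1}$. At distance
$O(t^2)$ from the center, $d\Phi^{-1}$ is within $O(t^2)$ of a unitary map taking
$H$ to $\C^p\times0$ and $N$ to $0\times\C^q$.
\end{proof}

\subsection{Disjoint tubes; Proof of Proposition~\ref{prop:pot}}

Let $m=|G|$, and put
\[
\Lambda=2\cdot4^m,\qquad R=4\Lambda,\qquad D=2m(2R+2)^{2n}.
\]
Fix $\eta>0$ so small that
\begin{equation}\label{eq:eta}
D\,(3\Lambda\eta)^{2q}<1 .
\end{equation}
The parameter $t$ is chosen last, and the constants in $O(t)$ may depend on $\eta$.

\smallskip
\emph{Step 1: a covering with bounded overlap.}
Choose a maximal family of rescaled charts $\Psi_i$ such that the sets
$\Psi_i(P(1))$ are pairwise disjoint. It is finite, for reasons of volume. If
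$\Psi$ is centered at $x\in K$, then $\Psi(P(1))$ meets some $\Psi_i(P(1))$ by
maximality. By \eqref{eq:trans} it follows that
\begin{equation}\label{eq:cover}
K\subset\bigcup_i\Psi_i(P(3)).
\end{equation}
Moreover, for every rescaled chart $\Psi$,
\begin{equation}\label{eq:overlap}
\#\big\{(g,i):\ g\Psi_i(P(R))\cap\Psi(P(R))\neq\varnothing\big\}\leq D .
\end{equation}
Indeed, fix $g\in G$. The corresponding sets $\Psi^{-1}g\Psi_i(P(1))$ are
disjoint. By \eqref{eq:trans} they lie in $P(2R+2)$, and each has at least half
the Euclidean volume of $P(1)$. So there are at most $2(2R+2)^{2n}$ of them.

\smallskip
\emph{Step 2: the tubes.}
Given $w_i\in\C^q$ with $|w_i|<1$, put
\[
T_i(s)=\Psi_i\big(\{|z|<4s,\ |w-w_i|<\eta s\}\big),\qquad 0<s\leq\Lambda .
\]
These are Stein open subsets of $\Psi_i(P(R))$. We choose the $w_i$ one after
another so that
\begin{equation}\label{eq:disj}
T_i(\Lambda)\cap gT_j(\Lambda)=\varnothing\qquad
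\text{for all $j\neq i$ and $g\in G$}.
\end{equation}
It suffices to arrange this for $j<i$. By \eqref{eq:overlap}, at most $D$ of the
sets $gT_j(\Lambda)$ with $j<i$ meet $\Psi_i(P(R))$. By \eqref{eq:trans}, each of
them lies, in the chart $\Psi_i$, in a set $\{|w-c|<2\Lambda\eta\}$. By
\eqref{eq:eta}, the balls $\{|w-c|<3\Lambda\eta\}$ do not cover the unit ball of
$\C^q$. Any $w_i$ in the unit ball and outside all of them will do.

\smallskip
\emph{Step 3: the set $\Omega$.}
We construct a $G$-invariant Stein open set $\Omega$ containing all the $T_i(1)$.

Suppose first that $G$ is trivial. The sets
\[
B_i=\Psi_i\Big(\Big\{\frac{|z|^2}{32}+\frac{|w-w_i|^2}{2\eta^2}<1\Big\}\Big)
\]
are balls, and $T_i(1)\subset B_i\Subset T_i(2)$. Their closures are disjoint by
\eqref{eq:disj}. Also $\vol(B_i)\leq C\eta^{2q}\vol(\Psi_i(P(1)))$ with $C$
depending only on $n$. The sets $\Psi_i(P(1))$ are disjoint and lie in a fixed
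compact neighborhood of $K$. So $\Omega=\bigcup B_i$ has volume less than
$\varepsilon$ if $\eta$ was chosen small enough.

For general $G$, fix $i$. For $0\leq k\leq m$ put $s_k=2\cdot4^k$ and
\[
S_k=\{g\in G:\ gT_i(s_k)\cap T_i(s_k)\neq\varnothing\}.
\]
These sets increase with $k$, contain the identity, and are closed under
inversion. Hence $S_k=S_{k+1}$ for some $k<m$. The affine map in
\eqref{eq:trans} is an isometry for the norm $\max(|z|/4,|w|/\eta)$. The triangle
inequality therefore gives
\begin{equation}\label{eq:move}
gT_i(s_k)\subset T_i(s_{k+1})\qquad\text{for }g\in S_k .
\end{equation}
If $g,g'\in S_k$, then $gT_i(s_k)$ lies both in $T_i(s_{k+1})$ and in
$gg'T_i(s_{k+1})$. So $gg'\in S_{k+1}=S_k$, and $S_k$ is a subgroup. Put
\[
\Omega_i=\bigcap_{g\in S_k}gT_i(s_{k+1}).
\]
This set is Stein and $S_k$-invariant, and it contains $T_i(s_k)$ by
\eqref{eq:move}. It is disjoint from $g\Omega_i$ for $g\notin S_k$, because
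$S_k=S_{k+1}$. Together with \eqref{eq:disj}, this shows that
$\Omega=\bigcup_{i,g}g\Omega_i$ is a disjoint union of Stein open sets.

\smallskip
\emph{Step 4: the potential.}
Let $\Delta=\sum_k\partial^2/\partial w_k\partial\ov w_k$. Choose a radial
function $\mu_1\geq0$ in $\cC_c^\infty(\{|w|<5\})$ with $\mu_1\geq2$ on
$\{|w|\leq4\}$. Choose a radial function $\mu_2\in\cC_c^\infty(\{|w|<\eta\})$
with the same integral. Let $f$ be the Newtonian potential solving
$\Delta f=\mu_1-\mu_2$. The right side is radial with integral zero, so $f$ has
compact support in $\{|w|<5\}$. Take $\chi\in\cC_c^\infty(\{|z|<4\},[0,1])$ with
$\chi=1$ on $\{|z|\leq3\}$, and put
\[
F_i(z,w)=\chi(z)f(w-w_i),\qquad
u=t^6\sum_{g\in G}\sum_iF_i\circ(g\Psi_i)^{-1}.
\]
Each $F_i$ has compact support in $P(R)$. So $u$ is smooth, $G$-invariant and
compactly supported. By \eqref{eq:overlap}, at most $D$ terms contribute at any
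point.

Consider the term with $\Psi=g\Psi_i$. Its Levi form on $(v,v')$ equals the Levi
form of $F_i$ on $(t^3d\Psi^{-1}v,\ t^3d\Psi^{-1}v')$. The $F_i$ are bounded in
$\cC^2$ independently of $i$ and $t$. By Lemma~\ref{lem:charts}(ii), this Levi
form is $O(t)|v||v'|$ when $v\in H$, and its trace on $N$ at the point
$\Psi(z,w)$ is
\[
\chi(z)\,\Delta f(w-w_i)+O(t).
\]
Outside $gT_i(1)$, the product $\chi(z)\Delta f(w-w_i)$ is nonnegative. On
$\Psi(P(3))\setminus gT_i(1)$ it is at least $2$. Summing, and using
\eqref{eq:cover}, we obtain (a), (b) and (c) for small $t$. \qed

\section{Removing and filling balls}\label{sec:balls}

\subsection{Joining balls}

The following lemma is of the type proved by Forn\ae ss and Stout
\cite{FSt77,FSt82}. We give a proof, which uses the extension operator of Roper
and Suffridge \cite{RS95}.

\begin{lemma}\label{lem:join}
Let $X$ be a connected Hermitian manifold of dimension $n\geq2$. Let
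$B_1,\dots,B_l$ be balls in $X$ with disjoint closures, and let $\varepsilon>0$.
Then some ball $B$ contains $B_1\cup\dots\cup B_l$ and satisfies
$\vol(B)<\sum\vol(B_i)+\varepsilon$.
\end{lemma}

\begin{proof}
The complement of finitely many disjoint closed balls in $X$ is connected. By
induction it is therefore enough to treat two balls $B_-$ and $B_+$. After
enlarging them slightly, we need only find a ball which contains given compact
subsets of $B_\pm$ and satisfies the volume bound.

\emph{A chart along two balls and an arc.}
Let $\BB_\pm\subset\C\times\C^{n-1}$ be the unit balls centered at $(\pm2,0)$, and
let $\Delta_\pm\subset\C$ be the unit discs centered at $\pm2$. Put
\[
S_0=\ov\Delta_-\cup[-1,1]\cup\ov\Delta_+,\qquad
S=\ov\BB_-\cup(S_0\times0)\cup\ov\BB_+ .
\]
Write $B_\pm=\Phi_\pm(\BB_\pm)$. Choose a smooth embedded arc
$\gamma:[-1,1]\to X$ with $\gamma(x)=\Phi_\pm(x,0)$ near $\pm1$, which meets
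$\ov B_\pm$ only at its ends. Choose vector fields $v_2,\dots,v_n$ along $\gamma$
which complete $\gamma'$ to a complex frame and equal
$\partial\Phi_\pm/\partial z_k(x,0)$ near $\pm1$. The set
$\Sigma=\ov B_-\cup\gamma\cup\ov B_+$ has a Stein neighborhood $U$
\cite[\S3.7]{For17}. Embed $U$ as a closed submanifold of some $\C^\nu$, and let
$r$ be a holomorphic retraction of a neighborhood onto $U$.

On slightly larger closed balls, write
\[
\Phi_\pm(z)=a_1(z_1)+\sum_{k\geq2}z_ka_k(z_1)+\sum_{k,k'\geq2}z_kz_{k'}b_{kk'}(z)
\]
with holomorphic $\C^\nu$-valued coefficients. Extend $a_1$ and $a_k$ over
$[-1,1]$ by $\gamma$ and $v_k$. By Mergelyan's theorem, approximate
$a_1',a_2,\dots,a_n$ by polynomials, uniformly on the union of $[-1,1]$ and the
two larger discs. Integration then gives approximations of $a_1$. The union of two
disjoint closed balls is polynomially convex, so the $b_{kk'}$ can be approximated
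by polynomials as well.

Composing the resulting polynomial maps with $r$, we get holomorphic maps $F_j$
from neighborhoods of $S$ to $X$. They converge to $\Phi_\pm$ uniformly on fixed
neighborhoods of $\ov\BB_\pm$. Along $[-1,1]\times0$ we have $F_j\to\gamma$ and
$dF_j\to(\gamma',v_2,\dots,v_n)$ uniformly. So $dF_j$ is invertible along $S$ for
large $j$.

Also $F_j|_S$ is injective for large $j$. Otherwise, since the limit map is
injective on $S$, pairs of distinct points with the same image would accumulate at
one point. If this point lies in $\ov\BB_\pm$, that contradicts the convergence to
$\Phi_\pm$ near it. If not, it contradicts the $\cC^1$ convergence to $\gamma$.

Hence, for large $j$, $F=F_j$ embeds a neighborhood $V$ of $S$, and the sets
$F(\BB_\pm)$ contain the given compact sets. We can also arrange that $F(V)$ lies
in a given neighborhood of $\Sigma$, and so has volume less than
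$\vol(B_-)+\vol(B_+)+\varepsilon$.

\emph{A ball in $V$.}
Let $\mathcal U\Subset\C$ be a simply connected domain with Riemann map $\varphi$.
Its conformal radius is the function given by
$\rho_{\mathcal U}(\varphi(z_1))=|\varphi'(z_1)|(1-|z_1|^2)$. The map
$(z_1,z')\mapsto(\varphi(z_1),\sqrt{\varphi'(z_1)}\,z')$ sends $\BB$
biholomorphically onto
\[
\widehat{\mathcal U}=\{(\xi,\xi')\in\mathcal U\times\C^{n-1}:\
|\xi'|^2<\rho_{\mathcal U}(\xi)\}.
\]
By the Schwarz lemma, $\widehat{\mathcal U}$ increases with $\mathcal U$. Also
$\widehat\Delta_\pm=\BB_\pm$.

Let $\mathcal U_j$ be the $1/j$-neighborhood of $S_0$. It is simply connected, and
$\widehat{\mathcal U}_j\supset\BB_-\cup\BB_+$. By Carath\'eodory's kernel theorem,
$\rho_{\mathcal U_j}\to\rho_{\Delta_\pm}$ uniformly on compact subsets of
$\Delta_\pm$. Outside large compact subsets of $\Delta_-\cup\Delta_+$, Koebe's
estimate $\rho_{\mathcal U_j}\leq4\operatorname{dist}(\cdot,b\,\mathcal U_j)$
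shows that $\rho_{\mathcal U_j}$ is small for large $j$. Hence
$\widehat{\mathcal U}_j\subset V$ for large $j$. This gives an embedding of $\BB$
in $F(V)$ whose image contains the given compact sets. We take for $B$ the image
of a slightly smaller concentric ball.
\end{proof}

\subsection{Gaining a positive eigenvalue outside a ball}

\begin{prop}\label{prop:remove}
Let $X$ be a connected Hermitian manifold of dimension $n\geq2$, let $K\subset X$
be compact, and let $1\leq q\leq n$. If $[\alpha]$ is $q$-positive on $K$, there
is a ball $B\subset X$ of arbitrarily small volume such that $[\alpha]$ is
$(q-1)$-positive on $K\setminus B$.
\end{prop}

\begin{proof}
We may assume that $\alpha$ itself is $q$-positive on $K$. Put $p=n-q$, and let
$\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $\alpha$. The set
$K_0=K\cap\{\lambda_{p+1}\leq0\}$ is compact, and we may assume it is nonempty.
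Choose an open neighborhood $W\Subset X$ of $K_0$ such that, if $p\geq1$, we have
$\lambda_p>\max(0,\lambda_{p+1})$ on $\ov W$. Near $\ov W$, the eigenspaces of
$\lambda_1,\dots,\lambda_p$ span a smooth subbundle $H$ on which $\alpha$ is
positive. Let $N$ be its orthogonal complement. Then $H$ and $N$ are also
orthogonal for $\alpha$.

Let $K_1\subset W$ be a compact neighborhood of $K_0$. On the compact set
$K_2=(K\cap\ov W)\setminus\operatorname{int}K_1$, the form $\alpha|_N$ has a
positive eigenvalue. So at each point of $K_2$ some metric on $N$ gives
$\tr_N\alpha>0$. This condition is open, and linear in the dual metric. By a
partition of unity we can change the metric on $N$ so that $\tr_N\alpha>0$ on all
of $K_2$. Choose $c,A>0$ with
\[
\alpha|_H\geq c\ \text{ on }\ov W,\qquad \tr_N\alpha\geq c\ \text{ on }K_2,\qquad
\tr_N\alpha\geq c-A\ \text{ on }K_1 .
\]

Apply Proposition~\ref{prop:pot} to $W$ and $K_1$, with $G$ trivial. Put
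$\alpha'=\alpha+A\ddb u$. At each point of $(K\cap W)\setminus\Omega$ we have
$\tr_N\alpha'\geq c-A\varepsilon$. So there is a unit vector $e\in N$ with
$\alpha'(e,e)\geq(c-A\varepsilon)/q$. For $v\in H$ and $s\in\C$,
\[
\alpha'(v+se,v+se)\geq(c-A\varepsilon)|v|^2-2A\varepsilon|v||s|
+\frac{c-A\varepsilon}{q}|s|^2 .
\]
For small $\varepsilon$, the form $\alpha'$ is therefore positive on $H\oplus\C e$,
which has dimension $p+1$. On $K\setminus W$ we have $\alpha'=\alpha$ and
$\lambda_{p+1}>0$. Thus $\alpha'$ is $(q-1)$-positive on $K\setminus\Omega$. By
Lemma~\ref{lem:join}, $\Omega$ lies in a single ball of small volume.
\end{proof}

\subsection{Filling a Stein hole; Proof of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:fill}
Let $\pi:X\to Y$ be a proper holomorphic map from a complex manifold to a reduced
complex space. Let $\Omega\subset Y$ be a Stein open set, and let $K\subset X$ be
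compact. Suppose that $\alpha$ is positive on $\Ker d\pi$ over $\Omega$, and
$(q-1)$-positive on $K\setminus\pi^{-1}(\Omega)$. Then $[\alpha]$ is $q$-positive
on $K$.
\end{prop}

\begin{proof}
The points of $K$ at which $\alpha$ is not $(q-1)$-positive form a compact subset
of $\pi^{-1}(\Omega)$. Choose a smooth strictly plurisubharmonic exhaustion
$\varrho$ of $\Omega$ such that $\sigma=\varrho\circ\pi$ is negative on this
subset. The form $\ddb\sigma$ is semipositive, with kernel $\Ker d\pi$. Hence
$\alpha+A\ddb\sigma>0$ on the compact set $\{\sigma\leq0\}$ for some $A>0$.

Take a smooth function $\chi$ on $\R$ with $\chi'\geq0$, with $\chi'=1$ on
$(-\infty,0]$, and with $\chi=0$ on $[1,\infty)$. Put $u=A\chi(\sigma)$, extended
by zero. Then $\alpha+\ddb u>0$ on $\{\sigma\leq0\}$. At any other point of $K$,
$\alpha$ is positive on a subspace of dimension $n-q+1$. Where $\sigma$ is
defined, the form
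\[
\ddb u=A\chi'(\sigma)\ddb\sigma
+A\chi''(\sigma)\sqrt{-1}\,\partial\sigma\wedge\ov\partial\sigma
\]
is semipositive on $\Ker\partial\sigma$, which has codimension at most one.
Elsewhere $\ddb u=0$. So $\alpha+\ddb u$ is positive on a subspace of dimension
$n-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To get (ii) from (i), with balls of small volume, apply
Proposition~\ref{prop:remove} successively to the compact sets $X$,
$X\setminus B_1$, $X\setminus(B_1\cup B_2)$, and so on. Clearly (ii) implies (iii).
To get (i) from (iii), apply Proposition~\ref{prop:fill} with
$\pi=\operatorname{Id}$. By induction on $j$, it shows that $[\alpha]$ is
$j$-positive on $X\setminus(\Omega_{j+1}\cup\dots\cup\Omega_q)$.
\end{proof}

\subsection{Singular fillings; Proofs of Theorem~\ref{thm:descr} and
Corollary~\ref{cor:RR}}

Let $\pi:X\to Y$ be a holomorphic map from a compact manifold to a reduced complex
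space. If $\chi$ is a smooth function on $Y$, then $\partial(\chi\circ\pi)$ and
$\ddb(\chi\circ\pi)$ vanish on $\Ker d\pi$. So positivity of the curvature on
$\Ker d\pi$ is preserved when metrics are glued by a partition of unity from $Y$.
In particular, by gluing Fubini--Study metrics, every $\pi$-ample line bundle
obtains a smooth metric whose curvature is positive on $\Ker d\pi$.

\begin{lemma}\label{lem:rel}
In this situation, let $\Omega\subset Y$ be a Stein open set and let $L$ be
$\pi$-ample. Suppose that $L$ has a continuous metric whose local weights are
strictly plurisubharmonic near $X\setminus\pi^{-1}(\Omega)$. Then $L$ is
$1$-positive on $X$.
\end{lemma}

\begin{proof}
The weights are strictly plurisubharmonic outside $\pi^{-1}(C)$ for some compact
set $C\subset\Omega$. Richberg's theorem gives a smooth metric $h_1$ of positive
curvature on $X\setminus\pi^{-1}(C)$. Let $h_2$ be a smooth metric on $X$ whose
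curvature is positive on $\Ker d\pi$. Take $\chi\in\cC_c^\infty(\Omega,[0,1])$
equal to $1$ near $C$. The curvature of $h_1^{1-\chi\circ\pi}h_2^{\chi\circ\pi}$
is positive on $\Ker d\pi$ everywhere, and positive outside $\pi^{-1}(\Omega)$.
Now apply Proposition~\ref{prop:fill} with $K=X$ and $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descr}]
Part (b) is the case $q=1$ of Theorem~\ref{thm:main}.

For (a), take $Y$ and $\Omega$ from Proposition~\ref{prop:rossi}, and let
$\mathscr L$ be the extension of $L$. The singular set of $Y$ is a compact analytic
subset of $\Omega$, hence finite. It is disjoint from $\ov M$, and $\mathscr L$ is
invertible outside it. By Hironaka's theorem there is a composition of blow-ups
$\pi:X\to Y$, with centers over this finite set, such that $X$ is smooth and
$F=\pi^*\mathscr L/\text{torsion}$ is invertible. There is an exceptional divisor
$E$ such that $\cO(-E)$ is $\pi$-ample.

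Since $F$ is generated by sections locally over $Y$, the line bundle
$F\otimes\cO(-E)$ is $\pi$-ample. It coincides with $L$ near $\ov M$. Give it a
smooth metric which equals the given positive metric near $\ov M$. As
$X\setminus\pi^{-1}(\Omega)\subset M$, Lemma~\ref{lem:rel} shows that it is
$1$-positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RR}]
By Theorem~\ref{thm:main}, $L$ is $1$-positive on $X$. So $H^j(X,L^k)=0$ for
$j\geq2$ and large $k$. The vanishing on $M$ and the first equality in
\eqref{eq:RR} now follow from \eqref{eq:hartogs} and the Riemann--Roch theorem.
On $\ov B$ we have $c_1(L,h)=-d\big(\frac{\sqrt{-1}}{2\pi}\partial\phi\big)$. The
second equality follows by Stokes' theorem, since $bM$ and $bB$ have opposite
orientations.
\end{proof}

\section{Non-Moishezon $1$-concave manifolds; Proofs of
Theorems~\ref{thm:counter} and~\ref{thm:pi1}}\label{sec:ex}

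By Theorem~\ref{thm:descr}(b) and \eqref{eq:hartogs}, our task is to find compact
manifolds of small algebraic dimension which carry a $1$-positive line bundle.

\subsection{Hopf manifolds; Proof of Theorem~\ref{thm:counter}(a)}

Fix $0\leq a\leq n-1$. Choose real numbers $\vartheta_{a+2},\dots,\vartheta_n$
which, together with $1$, are linearly independent over $\mathbb Q$. Put
\[
U=\operatorname{diag}\big(1,\dots,1,e^{2\pi\sqrt{-1}\vartheta_{a+2}},\dots,
e^{2\pi\sqrt{-1}\vartheta_n}\big),\qquad X=(\C^n\setminus0)/\langle2U\rangle .
\]
The volume form $|z|^{-2n}dV$ descends to $X$. It defines a metric on $K_X^{-1}$
with curvature $n\ddb\log|z|^2$, which is semipositive of rank $n-1$. So
$K_X^{-1}$ is $1$-positive, and $\int_Xc_1(K_X^{-1})^n=0$.

A nonzero meromorphic function on $X$ lifts to a $2U$-invariant meromorphic
function $f$ on $\C^n\setminus0$, which extends across $0$. Near $0$ write
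$f=g/h$. Let $g_d$ and $h_e$ be the lowest homogeneous parts of $g$ and $h$, of
degrees $d$ and $e$. Choose a sequence $k\to\infty$ along which
$U^{-k}\to\operatorname{Id}$. For general $z$,
\[
f(z)=f(2^{-k}U^{-k}z)=2^{-k(d-e)}\,\frac{g_d(z)+o(1)}{h_e(z)+o(1)} .
\]
Hence $d=e$ and $f=g_d/h_d$. So $f$ is a $U$-invariant rational function on
$\CP^{n-1}$. The powers of $U$ are dense in the torus rotating
$z_{a+2},\dots,z_n$, so $f$ depends only on $[z_1:\dots:z_{a+1}]$. Conversely,
every such rational function descends to $X$. Thus $a(X)=a$. \qed

\subsection{Complex tori; Proof of Theorem~\ref{thm:counter}(b)}

Let $X_0=\C^n/\Z[\sqrt{-1}]^n$, with complex structure $J_0$. Let $E$ be the
imaginary part of the Hermitian form $|z_1|^2+\dots+|z_{n-1}|^2-|z_n|^2$. It is an
integral symplectic form. Let $\mathcal J$ be the orbit of $J_0$ under the
symplectic group $\operatorname{Sp}(E)$. For $J\in\mathcal J$, the torus $X_J$
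carries a line bundle $L_J$ with constant curvature of signature $(n-1,1)$, whose
Chern form corresponds to $E$.

Suppose that an alternating form $E'$ is of type $(1,1)$ for all $J$ in a nonempty
open subset of $\mathcal J$. By analyticity, this holds for all $J\in\mathcal J$.
Then $E'$ is invariant under all $\exp(\vartheta J)$. These elements generate a
nontrivial connected normal subgroup of $\operatorname{Sp}(E)$, which must be the
whole group. So $E'\in\R E$.

By Baire's theorem, there is thus a dense set of $J$ for which the N\'eron--Severi
group of $X_J$ lies in $\R E$. The class of a nonzero effective divisor on a torus
is a nonzero semipositive form, and $E$ is indefinite. So such an $X_J$ has no
divisors. Hence $a(X_J)=0$, and $H^0(X_J,L_J^k)=0$ for $k\neq0$.

Now apply Theorem~\ref{thm:main} on the abelian variety $X_0$. We obtain a ball
$B_0$, and a function $u$ which makes the curvature of $L_{J_0}$ positive on
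$X_0\setminus B_0$. For $J$ near $J_0$, lift the parametrization of $B_0$ to
$\C^n$ and compose it with a complex linear isomorphism
$(\R^{2n},J_0)\to(\R^{2n},J)$ close to the identity. This gives a ball
$B_J\subset X_J$ close to $B_0$. By continuity, the same function $u$ makes $L_J$
positive on $X_J\setminus B_J$. Choose $J$ in the dense set above, and use
\eqref{eq:hartogs}. \qed

\subsection{Twistor spaces; Proof of Theorem~\ref{thm:counter}(c)}\label{ss:tw}

We recall the twistor space of real hyperbolic $4$-space $\mathbf H^4$. It is a
flag domain in the sense of \cite{GS69}. Put
\[
Q(z)=|z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2,\qquad
\mathcal D=\{[z]\in\CP^3:\ Q(z)>0\}.
\]
The group $\operatorname{Sp}(1,1)\subset\operatorname{SU}(2,2)$ acts transitively
on $\mathcal D$, with compact stabilizer
$\operatorname U(1)\times\operatorname{Sp}(1)$. We have
$\operatorname{Sp}(1,1)/\{\pm1\}=\operatorname{Isom}^+(\mathbf H^4)$. There is an
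equivariant fibration $\mathcal D\to\mathbf H^4$ whose fibers are projective
lines. In particular, $\mathcal D$ is simply connected.

The form $Q$ defines an invariant metric on $\cO(-1)|_{\mathcal D}$, with
curvature $\alpha=-\ddb\log Q$. At $[1:0:0:0]$, in affine coordinates,
\[
\alpha=\sqrt{-1}\,(-dz_2\wedge d\ov z_2+dz_3\wedge d\ov z_3+dz_4\wedge d\ov z_4).
\]
So there is an invariant $\alpha$-orthogonal splitting
$T^{1,0}\mathcal D=H\oplus N$, where $N$ is tangent to the fibers, $H$ has rank
two, $\alpha|_H>0$ and $\alpha|_N<0$. The canonical bundle
$K_{\mathcal D}=\cO(-4)$ has an invariant metric of curvature $4\alpha$.

\begin{lemma}\label{lem:nofn}
Let $\Gamma\subset\operatorname{Isom}^+(\mathbf H^4)$ be a cocompact lattice. Then
every $\Gamma$-invariant meromorphic function on $\mathcal D$ is constant.
\end{lemma}

\begin{proof}
A meromorphic function on a connected neighborhood of a line in $\CP^3$ is
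rational \cite{Bar68}. So the function is rational, and its stabilizer in the
complexification $\operatorname{Sp}_4(\C)$ of $\operatorname{Sp}(1,1)$ is Zariski
closed. By the Borel density theorem, this stabilizer is all of
$\operatorname{Sp}_4(\C)$. That group acts transitively on $\CP^3$.
\end{proof}

If $\Gamma$ is torsion-free, $X=\Gamma\backslash\mathcal D$ is a compact complex
threefold. Its canonical bundle is $1$-positive, and $a(X)=0$ by
Lemma~\ref{lem:nofn}. This proves Theorem~\ref{thm:counter}(c). \qed

\subsection{Fundamental groups; Proof of Theorem~\ref{thm:pi1}}

Let $\Pi$ be a finitely presented group. By \cite[Theorem 1.6]{PP12}, there is a
cocompact lattice $\Gamma\subset\operatorname{Isom}^+(\mathbf H^4)$ with
$\pi_1(\Gamma\backslash\mathbf H^4)\simeq\Pi$. Put $Y=\Gamma\backslash\mathcal D$.
Let $\pi:X\to Y$ be a resolution of singularities with a $\pi$-ample line bundle
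$F$.

Panov and Petrunin observed that $\pi_1(X)\simeq\Pi$, for the following reasons.
The fundamental group of a quotient of a simply connected space by $\Gamma$ is
$\Gamma$ modulo the subgroup generated by the elements with fixed points
\cite{Arm68}. An element of $\Gamma$ has a fixed point in $\mathcal D$ if and only
if it has one in $\mathbf H^4$, because every automorphism of $\CP^1$ has a fixed
point. Finally, resolving quotient singularities does not change the fundamental
group \cite[Theorem 7.8]{Kol93}.

By Lemma~\ref{lem:nofn}, $a(X)=0$. It remains to find a $1$-positive line bundle
on $X$. The metric of Subsection~\ref{ss:tw} is only continuous on $Y$, and
Richberg's theorem does not apply to indefinite curvature. We therefore first make
the curvature positive outside a Stein set.

By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Gamma_0$ of
finite index $m$. Put $Z=\Gamma_0\backslash\mathcal D$ and $G=\Gamma/\Gamma_0$, so
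that $Y=Z/G$. Give $Z$ the Hermitian metric equal to $\alpha$ on $H$ and to
$-\alpha$ on $N$, with $H\perp N$. Apply Proposition~\ref{prop:pot} with $W=K=Z$
and $\varepsilon=1/10$. We obtain a $G$-invariant function $u$ and a $G$-invariant
Stein open set $\Omega\subset Z$ such that
\[
\alpha+2\ddb u>0\qquad\text{on }Z\setminus\Omega .
\]
The open set $\Omega'=\Omega/G\subset Y$ is Stein.

The bundle $K_Z^m$ descends to a line bundle $L_0$ on $Y$. Its $G$-invariant
metric of curvature $4m(\alpha+2\ddb u)$ descends to a continuous metric $h_0$ on
$L_0$. Let $y\in Y\setminus\Omega'$. Let $\phi$ be a weight of $h_0$ near $y$, and
let $\iota$ be a holomorphic embedding of a neighborhood of $y$ in a Euclidean
space. For some $c>0$, the pull-back of $\phi-c|\iota|^2$ to $Z$ is
plurisubharmonic near the preimage of $y$. Its pull-back to $X$ is then continuous,
and plurisubharmonic outside a proper analytic subset. So it is plurisubharmonic
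near $\pi^{-1}(y)$.

Let $h_F$ be a smooth metric on $F$ whose curvature is positive on $\Ker d\pi$.
This is the kernel of the semipositive form $\ddb|\iota\circ\pi|^2$. By
compactness of $Y\setminus\Omega'$, for large $k$ the metric
$\pi^*h_0^k\otimes h_F$ has strictly plurisubharmonic weights near
$X\setminus\pi^{-1}(\Omega')$. The line bundle $L=\pi^*L_0^k\otimes F$ is
$\pi$-ample, so it is $1$-positive by Lemma~\ref{lem:rel}.

By Theorem~\ref{thm:descr}(b), $L$ is positive on the closure of
$M=X\setminus\ov B$ for some ball $B$. By \eqref{eq:hartogs}, $\pi_1(M)\simeq\Pi$
and $a(M)=0$. \qed

\begin{rem}
The exterior product of $L$ with $\cO(1)$ is $1$-positive on $X\times\CP^{n-3}$.
Hence, in every dimension $n\geq3$, each finitely presented group is the
fundamental group of a counterexample to \eqref{conj}.
\end{rem}

\section{Compact complex surfaces; Proof of Theorem~\ref{thm:surf}}\label{sec:surf}

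By Theorem~\ref{thm:main}, it suffices to find a closed real $(1,1)$-form on $X$
with a positive eigenvalue at every point. We follow the method used by Yang
\cite{Yan19} for $(n-1)$-positive line bundles.

By Gauduchon's theorem \cite{Gau77}, $X$ has a Hermitian form $\omega$ with
$\partial\ov\partial\omega=0$. We claim that $\int_X\alpha\wedge\omega\neq0$ for
some closed real $(1,1)$-form $\alpha$. Suppose not. By the duality between
Bott--Chern and Aeppli cohomology \cite{Sch07}, $\omega$ is then the $(1,1)$-part
of $d\beta$ for a real $1$-form $\beta$. This leads to the contradiction
\[
0=\int_Xd\beta\wedge d\beta
=\int_X\omega^2+2\int_X(d\beta)^{2,0}\wedge\ov{(d\beta)^{2,0}}>0 .
\]

So we may assume that $\int_X\alpha\wedge\omega=\int_X\omega^2$. The image of the
elliptic operator $u\mapsto\ddb u\wedge\omega$ consists of the real $4$-forms with
integral zero. Indeed, it is contained in this space since
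$\partial\ov\partial\omega=0$, and it has codimension one, since the operator has
index zero and its kernel consists of the constants. Hence there is $u$ with
\[
(\alpha+\ddb u)\wedge\omega=\omega^2 .
\]
The closed form $\alpha+\ddb u$ has positive trace, so it is $1$-positive on $X$.
Theorem~\ref{thm:main} now gives a ball $B$ of arbitrarily small volume and a
function $u'$ such that $\alpha+\ddb u'$ is a K\"ahler form near $X\setminus B$.
\qed

\end{document}
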